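\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Db}{\mathsf{D^{b}}}
\DeclareMathOperator{\Coh}{\mathsf{Coh}}
\DeclareMathOperator{\Stab}{\mathsf{Stab}}
\DeclareMathOperator{\Pic}{\mathsf{Pic}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{Im}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
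\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Fourier-Mukai transforms and the distinguished component]
{On relative Fourier-Mukai transforms and the distinguished component of the
stability manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14F08, 14D06, 14J27, 14J32}

\begin{abstract}
We show that relative Fourier-Mukai transforms, given by fine moduli spaces of
stable sheaves on the fibres of equidimensional genus one fibrations, identify
the distinguished components of the spaces of Bridgeland stability conditions.
The dimension is arbitrary, no section is required, and the fibres may be
reducible or non-reduced. If the fibration is flat with integral fibres and a
non-zero power of the canonical bundle comes from an ample bundle on the base,
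every auto-equivalence preserves the distinguished component. The proofs rest
on an asymptotic Bogomolov inequality for arbitrary families of curves.
\end{abstract}

\maketitle

\section{Introduction}

Bridgeland \cite{Br07} attached to the derived category of a smooth projective
variety $X$ a complex manifold $\Stab(X)$ of stability conditions. In the
picture suggested by mirror symmetry, derived equivalent varieties are
different large volume limits of one connected moduli space. This leads to the
question whether a given equivalence carries the component of the stability
manifold which contains the large volume limit to the component of the same
kind. For auto-equivalences of K3 surfaces, a positive answer is part of
\cite{Br08}, Conjecture 1.2.

In higher dimensions, the question has acquired a precise meaning only
recently. Li \cite{Li} constructed stability conditions on all smooth
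projective varieties, by restriction from projective space. Li, Liu, Liu,
Macr\`i, Perry, Stellari and Zhao \cite{LLL} extended this construction and
studied the component in which it lands. Cheng \cite{Cheng} proved the support
property for the full numerical Grothendieck group and showed that this
\emph{distinguished component} $\Stab^{\dagger}(X)$ does not depend on the
polarisation. The stability manifold itself can be disconnected, see
\cite{OY}.

A basic source of equivalences are the relative Fourier-Mukai transforms of
genus one fibrations \cite{Br98, BM, BK1}. For Weierstra\ss{} surfaces, Lo
\cite{Lo1}, Theorem 13.2, showed that the relative transform preserves the
component of geometric stability conditions, and obtained an analogue of
Bridgeland's conjecture in non-zero Kodaira dimension. Further results on
elliptic surfaces are due to Lo and Martinez \cite{LM} and to Yoshioka
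\cite{Yo1, Yo2}. In dimension three, there are results for abelian threefolds
\cite{OPT}, for the category of objects supported on one fibre \cite{Toda},
and for a limiting form of stability on Weierstra\ss{} fibrations \cite{Lo2}.
The comparison of a large volume stability condition with its transform also
underlies the approach of \cite{PS} to the modularity of Donaldson-Thomas
invariants.

In this paper, we answer the question for relative Fourier-Mukai transforms in
every dimension. Let $X$ and $Y$ be smooth projective varieties which are
fibred in curves over the same base. Theorem \ref{thm:FM} states that any
equivalence $\Db(Y)\to\Db(X)$, whose kernel is a flat family of stable
one-dimensional sheaves on the fibres of $X$, maps $\Stab^{\dagger}(Y)$ onto
$\Stab^{\dagger}(X)$. It acts on the complexified volume of the fibre by an
explicit M\"obius transformation. Nothing is assumed about the singularities
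of the fibres, and there need not be a section. For flat fibrations with
integral fibres of genus one, Theorem \ref{thm:integral} removes the hypothesis
on the kernel. In particular, if a non-zero power of $\omega_{X}$ is the
pull-back of an ample line bundle, the whole group of auto-equivalences
preserves $\Stab^{\dagger}(X)$. This extends Lo's theorem to all dimensions
and to fibrations without a section.

The difficulty is that the transform exchanges large and small fibres, whereas
restriction from projective space requires every curve to have large volume.
We therefore have to shrink the fibres, and to show that no semi-stable object
becomes massless on the way. To this end we relate $X$, by a finite
correspondence, to the trivial family $\PP^{d}\times\PP^{1}$, on which a
Bogomolov type inequality holds. If the fibres have volume of order $y$ and the
base is much larger, the correspondence changes phases by $O(y^{-1})$. The
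inequality then holds on $X$ with an error $O(y^{-2})$, which is small enough
to reach any prescribed fibre volume. The outcome, Theorem \ref{thm:adiabatic},
is valid for fibres of any genus.

The article is organised as follows. Section \ref{sec:products} contains a
fibrewise criterion for two stability conditions to be equal and the estimates
which we need on products of projective spaces. In Section \ref{sec:adiabatic}
we let the volume of the base tend to infinity and shrink the fibres. Section
\ref{sec:FM} deals with Fourier-Mukai transforms. In Section \ref{sec:appl} we
treat fibrations with integral fibres and give two examples.

\smallskip
\noindent
\textbf{Notation.}
We work over $\CC$. Varieties are irreducible, points are closed, and functors
between derived categories are derived. The upper half plane is denoted by
$\HH$. For a smooth projective variety $X$, let $K(X)$ be the numerical
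Grothendieck ring. A complex divisor class $\beta$ is identified with the
element of $K(X)_{\CC}$ whose Chern character is $\beta$. For a line bundle
$\cL$ and $w\in\CC$ we put $\cL^{w}=\exp(w\,c_{1}(\cL))$.

By $\Stab(X)$ we denote the space of stability conditions $\sigma=(Z,\cP)$ on
$\Db(X)$ which have the support property with respect to $K(X)$. To
\emph{rescale} $\sigma$ means to apply the action of $\CC$. The \emph{phases}
of an object $E$ are those of its Harder-Narasimhan (HN) factors; the largest
and the smallest are $\phi^{+}(E)$ and $\phi^{-}(E)$. The mass $m_{\sigma}(E)$
is the sum of $|Z|$ over the HN factors. It is subadditive in distinguished
triangles, see \cite{Ikeda}, Proposition 3.3. We write $\dist$ for the distance
between slicings. For a linear form $V$ on $K(X)_{\CC}$ and
$\xi\in K(X)_{\CC}$ we put
$$\|V\|_{\sigma}=\sup\{|V(E)|/|Z(E)| : E \text{ semi-stable}\},\qquad
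Z^{\xi}(E)=Z(E\cdot\xi).$$
Thus, $|V(E)|\le\|V\|_{\sigma}\,m_{\sigma}(E)$ for all $E$. An exact functor has
\emph{amplitude} at most $\varepsilon$ if it maps $\cP(\phi)$ into
$\cP([\phi-\varepsilon,\phi+\varepsilon])$ for all $\phi$. The amplitude of a
vector bundle is that of the tensor product with it. For a line bundle $\cL$
it equals $\dist(\sigma,\sigma\otimes\cL)$, where
$\sigma\otimes\cL=(Z^{\cL^{-1}},\cP\otimes\cL)$.

\section{Stability conditions on products of projective spaces}
\label{sec:products}

The main result of this section is Proposition \ref{prop:products}. We begin
with some general facts. Recall that two stability conditions with the same
central charge and distance less than one coincide, \cite{Br07}, Lemma 6.4. The
following lemma is a quantitative form of Bridgeland's deformation theorem.

\begin{lemma}\label{lem:deform}
  Let $\sigma=(Z,\cP)\in\Stab(X)$.
  \begin{enumerate}
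  \item[(i)] Let $\sigma_{s}$, $0\le s\le1$, be a path in $\Stab(X)$ with
    continuously differentiable central charge $Z_{s}$, and put
    $\ell=\int\|\dot Z_{s}\|_{\sigma_{s}}ds$. Then
    $\dist(\sigma_{0},\sigma_{1})\le\ell/\pi$, and masses and norms at the two
    ends differ by a factor of at most $e^{\ell}$.
  \item[(ii)] If $r=\|V\|_{\sigma}<1$, the segment from $Z$ to $Z+V$ lifts to a
    path starting at $\sigma$. Its end point $\sigma^{V}$ depends continuously
    on $V$, and $\|U\|_{\sigma^{V}}\le\|U\|_{\sigma}/(1-r)$ for all $U$.
  \item[(iii)] Let $E\in\cP(\phi)$. For $\sigma'$ sufficiently close to
    $\sigma$, the HN filtration of $E$ with respect to $\sigma'$ is a
    filtration in $\cP(\phi)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  If $r=\|V\|_{\sigma}$ is less than an absolute constant, \cite{Br07}, Theorem
  7.1, and the support property give $\sigma'$ with central charge $Z'=Z+V$ and
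  $\dist(\sigma,\sigma')\le r/\pi+O(r^{2})$. A $\sigma'$-semi-stable object $E$
  then satisfies $m_{\sigma}(E)\le(1+O(r^{2}))|Z(E)|$. Together with
  $|V(E)|\le r\,m_{\sigma}(E)$, this gives
  $$m_{\sigma}(E)\le(1+r+O(r^{2}))\,|Z'(E)|.$$
  Hence, $m_{\sigma}/m_{\sigma'}$ and $\|U\|_{\sigma'}/\|U\|_{\sigma}$ are at
  most $1+r+O(r^{2})$. We can exchange $\sigma$ and $\sigma'$, and (i) follows
  by subdividing the path.

  Along a partial lift $\sigma_{s}$ of $Z+sV$, the function
  $y(s)=\exp\int_{0}^{s}\|V\|_{\sigma_{u}}du$ satisfies $y'\le ry^{2}$ by (i).
  So $y(s)\le1/(1-rs)$, and the lift can be continued in steps of fixed size
  up to $s=1$. Lifts of paths along a local homeomorphism of Hausdorff spaces
  depend continuously on the path and on the starting point, provided they
  exist. This proves (ii).

  In (iii), the $\sigma'$-HN factors of $E$ have bounded $\sigma$-mass and their
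  $\sigma$-phases are close to $\phi$. By the support property,
  $\sigma$-semi-stable objects of bounded mass have only finitely many classes.
  So these phases equal $\phi$.
\end{proof}

\begin{remark}\label{rem:induce}
  We use two forms of Polishchuk's inducing construction. Let $T$ be a closed
  subscheme of $X$ and $\sigma\in\Stab(X)$. Suppose
  $\cO_{T}\otimes\cP(\phi)\subset\cP(\ge\phi)$ for all $\phi$. Then the objects
  whose direct image lies in $\cP(\phi)$ form a slicing of $\Db(T)$, see
  \cite{Pol}, Proposition 2.2.1 and the proof of Corollary 2.2.2. Together with
  the induced central charge, it is the \emph{restriction} $\sigma|_{T}$. The
  hypothesis holds if the ideal sheaf of $T$ has a finite resolution by sums of
  line bundles of amplitude at most one.

  Similarly, let $\nu:X\to X'$ be a finite surjection of smooth projective
  varieties with $\nu^{\ast}\nu_{\ast}\cP(\phi)\subset\cP(\le\phi)$ for all
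  $\phi$. Then the objects whose pull-back lies in $\cP(\phi)$ form the slicing
  of a stability condition on $X'$ with central charge $Z\circ\nu^{\ast}$, see
  \cite{Li}, Proposition 3.4.

  In both cases HN filtrations are preserved. Therefore, distances, amplitudes
  and norms do not increase.
\end{remark}

The conclusion of the next lemma is the Bayer property of \cite{Li}.

\begin{lemma}\label{lem:bayer}
  If $\cL$ is a globally generated line bundle of amplitude at most one, then
  $\phi^{-}(E\otimes\cL)\ge\phi^{-}(E)$ and
  $\phi^{+}(E\otimes\cL^{-1})\le\phi^{+}(E)$ for all $E$.
\end{lemma}

\begin{proof}
  The Koszul complex exhibits $E\otimes\cL$ as an iterated extension of objects
  $E\otimes\cL^{-j}[j]$ with $j\ge0$. Their phases are at least $\phi^{-}(E)$.
  The second inequality follows by adjunction.
\end{proof}

Let $f:X\to\PP^{d}$ be flat and $\cH=f^{\ast}\cO(1)$. If $\cH$ has amplitude at
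most one, the Koszul resolution shows that $\sigma$ restricts to the preimage
of every linear subspace, in particular to every fibre $X_{p}$. The following
criterion is modelled on the uniqueness theorem of \cite{LMPSZ} for products of
curves of positive genus.

\begin{proposition}\label{prop:unique}
  Let $\sigma_{1},\sigma_{2}\in\Stab(X)$ have the same central charge, and let
  $\cH$ have amplitude at most one for both. If their restrictions to all
  fibres of $f$ agree, then $\sigma_{1}=\sigma_{2}$.
\end{proposition}

\begin{proof}
  We show by induction on the dimension of a linear subspace $\Lambda$ that the
  restrictions to $T=f^{-1}(\Lambda)$ agree. Let $\dim\Lambda>0$, let
  $E\in\Db(T)$ be $\sigma_{1}$-semi-stable of phase $\phi$, and let $A$ be its
  first $\sigma_{2}$-HN factor, of phase $\psi$.

  A non-zero linear form $l$ on $\Lambda$ defines a Cartier divisor
  $i:T'\to T$ and a triangle $E\otimes\cH^{-1}\to E\to i_{\ast}i^{\ast}E$. By
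  Lemma \ref{lem:bayer}, the phases of the third term are at most $\phi+1$ for
  $\sigma_{1}$, hence also for $\sigma_{2}$ by induction. If $\psi>\phi+1$, it
  follows that
  $$l:\Hom(A,E\otimes\cH^{-1})\longrightarrow\Hom(A,E)$$
  is bijective for all $l\ne0$. These spaces are non-zero and of finite
  dimension, so the determinant has a zero in every pencil of linear forms.
  This contradiction shows $\psi\le\phi+1$. By symmetry, the two slicings of
  $\Db(T)$ have distance at most one.

  Suppose now $\psi>\phi$, and consider the triangle $A'[-1]\to A\to E$. The
  $\sigma_{2}$-phases of $A'$ are less than $\psi$, hence so are the
  $\sigma_{1}$-phases of $A'[-1]$. Thus, the $\sigma_{1}$-phases of $A$ lie in
  $[\psi-1,\psi)$. This is impossible, because $Z(A)$ is a positive multiple of
  $e^{i\pi\psi}$. So $\psi\le\phi$, and by symmetry the slicings agree.
\end{proof}

Stability conditions on the product with a curve, together with a quadratic
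inequality like (i) below, were found by Liu \cite{Liu}. For $\PP^{1}$ we give
a direct construction, which starts from a glued stability condition in the
sense of \cite{CP}.

\begin{lemma}\label{lem:line}
  Let $M$ be a smooth projective variety and $\sigma=(Z,\cP)\in\Stab(M)$. For
  $z\in\CC$ define $Z_{z}$ on $K(M\times\PP^{1})$ by
  $Z_{z}(F\boxtimes\cO(k))=(k-z)Z(F)$. For $z\in\HH$ there are stability
  conditions $\sigma_{z}$ with central charge $Z_{z}$, continuous in
  $(\sigma,z)$, with the following properties.
  \begin{enumerate}
  \item[(i)] $\|Z_{\bar z}\|_{\sigma_{z}}\le1$. In particular,
    $\|\partial Z_{z}/\partial z\|_{\sigma_{z}}\le1/\im z$.
  \item[(ii)] If $F\in\cP(\phi)$ and $x\in\PP^{1}$, then $F\boxtimes\cO_{x}$ is
    semi-stable of phase $\phi$, and $F\boxtimes\cO(k)$ is semi-stable of phase
    $\phi+\arg(k-z)/\pi$, where the argument lies in $(-\pi,0)$.
  \item[(iii)] $\sigma_{z}\otimes\cO(1)=\sigma_{z+1}$.
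  \end{enumerate}
\end{lemma}

\begin{proof}
  For $E\in\Db(M\times\PP^{1})$, let $E_{j}$ be the direct image of $E(-j)$ on
  $M$. There is a triangle $E_{0}\boxtimes\cO\to E\to E_{1}\boxtimes\cO(-1)[1]$.
  Put
  $$\cP_{\ast}(\phi)=\{E: E_{0},E_{1}\in\cP(\phi)\}.$$
  This is a slicing. Indeed, the vanishing of morphisms follows from the
  triangle. Refine the triangle by the HN filtrations of $E_{0}$ and $E_{1}$. If
  a factor $F'\boxtimes\cO(-1)[1]$ directly follows a factor $F\boxtimes\cO$ of
  smaller phase, their extension class lies in $\Hom(F',F)^{2}=0$, so they can
  be interchanged. This produces HN filtrations. With $z_{0}=-1/2$ we have
  $Z_{z_{0}}(E)=(Z(E_{0})+Z(E_{1}))/2$. Hence,
  $\sigma_{z_{0}}=(Z_{z_{0}},\cP_{\ast})$ is a stability condition, continuous
  in $\sigma$. Choose a Euclidean norm such that $\|v\|\le|Z_{z_{0}}(v)|$ for
  its semi-stable classes $v$.

  Write $Z_{z}=b-za$ and $Q=\im(\bar b\,a)$, so that
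  $$|Z_{z}|^{2}-|Z_{\bar z}|^{2}=4\im(z)\,Q.$$
  The form $Q$ vanishes on each $\cP_{\ast}(\phi)$. So
  $Q_{\varepsilon}(v)=Q(v)+\varepsilon(|Z_{z_{0}}(v)|^{2}-\|v\|^{2})$ is
  non-negative there for every $\varepsilon>0$. On the kernel of $Z_{z}$ we have
  $$Q_{\varepsilon}(v)=(\varepsilon|z-z_{0}|^{2}-\im z)\,|a(v)|^{2}
  -\varepsilon\|v\|^{2},$$
  which is negative definite if $z$ is in the closed disc
  $\varepsilon|z-z_{0}|^{2}\le\im z$. By \cite{BMS}, Proposition A.5, any path
  of central charges on whose kernels $Q_{\varepsilon}$ is negative definite
  can be lifted, and $Q_{\varepsilon}$ remains non-negative on semi-stable
  objects. As $\varepsilon\to0$, these discs exhaust the convex set
  $\HH\cup\{z_{0}\}$. We obtain $\sigma_{z}$ on this set, continuous in
  $(\sigma,z)$, and $Q\ge0$ on semi-stable objects. This is (i).

  For (ii), we may assume $F$ to be stable. Let $G$ be one of $\cO_{x}$,
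  $\cO(k)$ with $k\ge0$, or $\cO(k)[1]$ with $k<0$. It corresponds to an
  indecomposable Kronecker module $G_{1}\rightrightarrows G_{0}$, and
  $E=F\boxtimes G$ lies in $\cP_{\ast}(\phi)$. Because $F$ is simple in
  $\cP(\phi)$, a sub-object $A\subset E$ has $A_{j}=F\otimes V_{j}$ for a
  submodule $V_{1}\rightrightarrows V_{0}$. For $z\in\HH$ its phase increases
  with $\dim V_{1}/\dim V_{0}$, and indecomposable Kronecker modules are
  semi-stable for this slope. By Lemma \ref{lem:deform} (iii), $E$ is
  semi-stable for $z\in\HH$ near $z_{0}$.

  The set of $z\in\HH$ for which $E$ is semi-stable is closed. It is also open.
  Namely, $Q(E)=0$ gives $|Z_{\bar z}(E)|=|Z_{z}(E)|$. By (i) and the equality
  case of the triangle inequality, $(a(A),b(A))$ is then a positive multiple of
  $(a(E),b(E))$ for every non-zero sub-object $A$ of the same phase. Such an
  $A$ does not destabilise $E$ at nearby points, and Lemma \ref{lem:deform}
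  (iii) applies again. The phases are determined by continuity.

  The semi-stable objects of phase $\phi$ for $\sigma_{z_{0}}\otimes\cO(1)$ are
  extensions of objects $F\boxtimes\cO(1)$ and $F\boxtimes\cO[1]$ with
  $F\in\cP(\phi)$. By (ii), $\dist(\sigma_{z+1},\sigma_{z_{0}}\otimes\cO(1))$
  tends to zero as $z\to z_{0}$. The two sides of (iii) have the same central
  charge. So they agree near $z_{0}$, and hence on all of $\HH$.
\end{proof}

Let now $M=\PP^{n_{1}}\times\dots\times\PP^{n_{r}}$, with hyperplane bundles
$\cH_{j}$ and $h_{j}=c_{1}(\cH_{j})$. For one or two factors, the existence
statement and the amplitude estimate below are in \cite{Li, LLL, CF, Cheng}.
The descent from $(\PP^{1})^{n}$ to $\PP^{n}$ is due to Li.

\begin{proposition}\label{prop:products}
  For $z\in\CC^{r}$ with all $\im z_{j}\ge1$ there is a continuous family
  $\sigma_{z}\in\Stab(M)$ with central charge
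  $Z_{z}(E)=-\int_{M}e^{-\sum z_{j}h_{j}}\ch(E)$ and the following properties.
  \begin{enumerate}
  \item[(i)] Let $\cL=\bigotimes\cH_{j}^{k_{j}}$ with $k_{j}\in\mathbb{Z}$ and
    put $\ell=\sum n_{j}|k_{j}|/\im z_{j}$. Then $\cL$ has amplitude at most
    $\ell$, $m(E\otimes\cL)\le e^{\ell}m(E)$ for all $E$, and
    $\|Z_{z}^{\cL}-Z_{z}\|\le e^{\ell}-1$.
  \item[(ii)] Skyscraper sheaves are semi-stable of phase one.
  \item[(iii)] If $n_{r}=1$, then (i) and (ii) of Lemma \ref{lem:line} hold for
    the last factor and the variable $z_{r}$, with
    $\sigma=\sigma_{z_{1},\dots,z_{r-1}}$.
  \item[(iv)] Pull-back along the quotient map $(\PP^{1})^{n_{j}}\to\PP^{n_{j}}$
    in one factor preserves semi-stability and phases, if $z_{j}$ is repeated
    $n_{j}$ times.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Suppose first that all $n_{j}=1$. Start from a point, with $\CC$ of phase one
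  and charge $-1$, and apply the construction of Lemma \ref{lem:line} $r$ times.
  This gives a continuous family over $(\HH\cup\{z_{0}\})^{r}$. At
  $(z_{0},\dots,z_{0})$, an object $E$ is semi-stable of phase $\phi$ if and
  only if all $\boldsymbol{R}\Gamma(E\otimes\bigotimes_{j\in I}\cH_{j}^{-1})$,
  $I\subset\{1,\dots,r\}$, are zero or of phase $\phi$. This condition is
  symmetric in the factors. By uniqueness of lifts, the whole family is
  equivariant under permutations. So Lemma \ref{lem:line} applies to each
  factor. In particular, $\sigma_{z}$ is joined to $\sigma_{z}\otimes\cL^{\pm1}$
  by a path of length at most $\ell$, and (i) follows from Lemma
  \ref{lem:deform} (i). The other statements are clear.

  In general, let $\nu:\prod(\PP^{1})^{n_{j}}\to M$ be the quotient by the
  product of the symmetric groups. By \cite{Li}, Section 4,
  $\nu^{\ast}\nu_{\ast}E$ has a finite filtration with factors
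  $\gamma^{\ast}E\otimes\cL_{\gamma}^{-1}$. Here $\gamma$ runs through the group
  and $\cL_{\gamma}$ is a line bundle of non-negative multi-degree. The
  stability condition with repeated parameters is invariant under this group.
  By Lemma \ref{lem:bayer} and Remark \ref{rem:induce}, it descends to $M$. We
  divide the central charge by $\deg\nu$. All properties are inherited.
\end{proof}

\begin{remark}\label{rem:dagger}
  Every coherent sheaf on $M$ has a finite resolution by sums of line bundles.
  Applying this to a vector bundle and to its dual, we see that its amplitude
  is $O(\sum1/\im z_{j})$. Applying it to an ideal sheaf, we see that
  $\sigma_{z}$ restricts to a given closed subscheme as soon as all $\im z_{j}$
  exceed a constant $R$.

  On $\PP^{N}$, the stability condition of \cite{Li, LLL} with central charge
  $Z_{iy}$ has skyscraper sheaves of phase one, and $\cO(1)$ has amplitude less
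  than one for $y\gg0$. By Proposition \ref{prop:unique}, with $f$ the identity,
  it is our $\sigma_{iy}$. Thus, for any embedding $X\subset\PP^{N}$, the
  distinguished component $\Stab^{\dagger}(X)$ of \cite{Cheng}, Theorem E, is
  the component of $\Stab(X)$ which contains $\sigma_{iy}|_{X}$ for $y\gg0$.
\end{remark}

\section{Stability conditions in the adiabatic limit}\label{sec:adiabatic}

The main result of this section is Theorem \ref{thm:adiabatic}, which extends
slope stability on the fibres of a family of curves, with arbitrary fibre
volume, to the total space. We work under the following assumptions:
\begin{equation*}
  (\star)\quad
  \begin{cases}
    X \text{ is a smooth projective variety;}\\
    f:X\to\PP^{d} \text{ is flat, with fibres of dimension at most one;}\\
    \cH=f^{\ast}\cO(1).
  \end{cases}
\end{equation*}
Let $J\subset K(X)_{\CC}$ be the ideal of classes of rank zero whose first Chern
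class has degree zero on every curve in a fibre. Equivalently, $\xi\in J$ if
$\chi(E\cdot\xi)=0$ for all $E$ which are supported on a fibre. We write
$\equiv$ for congruence modulo $J$. Note that the product of two classes of
rank zero lies in $J$. For $\eta\in K(X)_{\CC}$ and $t\in\CC$ put
$$Z_{\eta,t}(E)=-\chi(E\cdot\eta\cdot\cH^{-t}).$$

We call $\eta$ \emph{admissible} if $\eta\equiv1-\beta-i\omega$, where $\beta$
and $\omega$ are real divisor classes and $\omega$ is positive on all curves in
fibres. For a sheaf $G$ on a fibre $X_{p}$, with one-cycle $[G]$, we then have
$$Z_{\eta,t}(G)=-\chi(G)+\beta\cdot[G]+i\,\omega\cdot[G].$$
With the heart $\Coh(X_{p})$, this defines \emph{slope stability} on
$\Db(X_{p})$. Because $X_{p}$ has finitely many components, the phase of
$Z_{\eta,t}(G)$ is continuous in $\eta$, uniformly in $G$. So the slicing
depends continuously on $\eta$.

An \emph{adiabatic family} of admissible class $\eta$ is a family
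$\sigma_{t}\in\Stab(X)$ with central charges $Z_{\eta,t}$, defined for
$\im t\gg0$, such that the following holds as $\im t\to\infty$:
\begin{enumerate}
\item[(A1)] the amplitude of $\cH$ tends to zero;
\item[(A2)] $\|Z_{\eta,t}^{\xi}\|_{\sigma_{t}}$ is bounded for every
  $\xi\in K(X)_{\CC}$, and tends to zero if $\xi\in J$;
\item[(A3)] the restriction of $\sigma_{t}$ to every fibre is slope stability.
\end{enumerate}
By Proposition \ref{prop:unique}, the class $\eta$ determines $\sigma_{t}$ for
$\im t\gg0$. We put $|\xi|_{\eta}=\limsup\|Z_{\eta,t}^{\xi}\|_{\sigma_{t}}$.
This is a semi-norm which vanishes on $J$. In this section, $o(1)$ and
$\limsup$ always refer to $\im t\to\infty$.

The following standard argument will be used to check (A3).

\begin{lemma}\label{lem:points}
  Assume $(\star)$. Let $\cH$ have amplitude at most one for
  $\sigma\in\Stab(X)$, and let $C$ be a fibre. Suppose all skyscraper sheaves
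  on $C$ are semi-stable of phase one for $\sigma|_{C}$. If they are all stable
  for $\sigma|_{C}$, or if $\im Z>0$ on all one-dimensional sheaves on $C$, then
  the heart of $\sigma|_{C}$ is $\Coh(C)$.
\end{lemma}

\begin{proof}
  Let $E\in\Db(C)$ be stable with phase in $(0,1]$. For all $x\in C$ and $j<0$
  we have $\Hom(E,\cO_{x}[j])=0=\Hom(\cO_{x},E[j])$. By the first vanishing, $E$
  has no cohomology in positive degrees. Let $k$ be the lowest degree in which
  it has cohomology. That cohomology sheaf has depth at most one at a point $x$
  of its support, so $\Hom(\cO_{x},E[j])\ne0$ for $j=k$ or $j=k+1$. Hence,
  $k\ge-1$.

  In the first case, either $E$ is a skyscraper sheaf, or $\Hom(\cO_{x},E)=0$
  for all $x$, which gives $k=0$. In the second case, we note that the heart is
  a tilt of $\Coh(C)$, by \cite{Pol}, Lemma 1.1.2. So it contains
  $H^{-1}(E)[1]$, whence $\im Z(H^{-1}(E))\le0$. Thus, $H^{-1}(E)$ has finite
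  length and lies in the heart as well, which forces it to be zero. In both
  cases the heart is contained in $\Coh(C)$, hence equal to it.
\end{proof}

We show next that the large volume construction gives adiabatic families. The
main point is the second part of (A2).

\begin{proposition}\label{prop:large}
  Assume $(\star)$. Let $X\subset\PP^{n}\times M$ be a closed embedding, where
  $M$ is a product of projective spaces or a point, such that
  $\cO_{\PP^{n}}(1)$ restricts to $\cH$. Let $R$ be as in Remark
  \ref{rem:dagger}, and fix $z$ with all $\im z_{j}>R$. Then
  $\sigma_{t}=\sigma_{t,z}|_{X}$ is an adiabatic family of class
  $\eta=\kappa\prod\cH_{j}^{-z_{j}}$, where $\ch(\kappa)$ is the inverse of the
  Todd class of $\PP^{n}\times M$.
\end{proposition}

\begin{proof}
  The central charge is $Z=Z_{\eta,t}$ by Riemann-Roch. Curves in fibres embed
  into $M$, so $\eta$ is admissible. Proposition \ref{prop:products} and Lemma
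  \ref{lem:points} give (A1) and (A3).

  Let $\cA=\cO(1,\dots,1)|_{X}$ and $e=\dim X$. Because $\Ext^{e+1}$ between
  coherent sheaves vanishes on $X$, we have the following fact:
  \begin{equation}\label{eq:summand}
    \begin{gathered}
    \text{if } F_{\bullet}\to\cG \text{ is a resolution, then } \cG
    \text{ is a direct summand}\\
    \text{of the complex } F_{e}\to\dots\to F_{0} \text{ in } \Db(X).
    \end{gathered}
  \end{equation}
  Resolving a coherent sheaf $\cG$ by sums of powers of $\cA$, we obtain
  $m(E\otimes\cG)\le C_{\cG}\,m(E)$ with $C_{\cG}$ independent of $t$ and $E$.
  Hence, all $\|Z^{\xi}\|_{\sigma_{t}}$ are bounded. Every linear form on
  $K(X)_{\CC}$ is of the form $Z^{\xi}$, so $\sigma_{t}\in\Stab(X)$, compare
  \cite{Cheng}. We also see that the classes $\xi$ with
  $\|Z^{\xi}\|_{\sigma_{t}}=o(1)$ form an ideal $J'$. It remains to show
  $J\subset J'$.

  \emph{Step 1.} Let $U$ be a vector bundle on $\PP^{d}$. Both $U$ and
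  $U^{\vee}$ have finite resolutions by sums of line bundles. By Proposition
  \ref{prop:products} (i), $f^{\ast}U$ has amplitude $o(1)$ and
  $[f^{\ast}U]-\rk U\in J'$. Therefore,
  \begin{equation}\label{eq:rank}
    m(E\otimes f^{\ast}U)\le(\rk U+o(1))\,m(E),
  \end{equation}
  uniformly for semi-stable $E$, and by subadditivity for all $E$.

  \emph{Step 2.} Let $j:T\to X$ be finite, with $T$ flat over $\PP^{d}$. Let
  $\cM,\cN$ be line bundles on $T$, with $\cN$ of degree zero on all curves in
  fibres over $\PP^{d}$. For $c\in\mathbb{Z}$ put
  $\cG_{c}=j_{\ast}(\cM\otimes\cN^{c})$. We claim $[\cG_{1}]-[\cG_{0}]\in J'$.

  The sheaves $\cG_{c}$ are flat over $\PP^{d}$, and their Hilbert polynomial on
  the fibres does not depend on $c$. For each $c$, the bundle
  $\cN^{c}\otimes j^{\ast}(\cA\otimes\cH^{b})$ is ample if $b\gg0$. Fujita's
  theorem states that Serre vanishing is uniform with respect to twists by nef
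  line bundles, see \cite{Laz}, Theorem 1.4.35. It gives an integer $a\ge1$,
  independent of $c$, with $H^{1}(X,\cG_{c}\otimes\cA^{a-1}\otimes\cH^{b})=0$ for
  $b\gg0$. Hence, $R^{1}f_{\ast}(\cG_{c}\otimes\cA^{a-1})=0$, and the restriction
  of $\cG_{c}$ to every fibre is $a$-regular. We may assume the same for
  $\cO_{X}$.

  Suppose a sheaf $\cG$ is flat over $\PP^{d}$ and $k$-regular on all fibres.
  Then $U=f_{\ast}(\cG\otimes\cA^{k})$ is locally free and
  $f^{\ast}U\otimes\cA^{-k}\to\cG$ is surjective. The kernel is flat, and it is
  $(k+a)$-regular on all fibres, as the long exact cohomology sequence shows.
  Repeating this, we resolve $\cG_{c}$ by bundles
  $f^{\ast}U_{i}\otimes\cA^{-(i+1)a}$, where the ranks of the $U_{i}$ do not
  depend on $c$. By (\ref{eq:summand}) and (\ref{eq:rank}),
  $$\limsup\|Z^{\cG_{c}}\|_{\sigma_{t}}\le C$$
  with $C$ independent of $c$. On the other hand,
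  $[\cG_{c}]=\sum_{k=0}^{e}\xi_{k}c^{k}$ is a polynomial in $c$. Interpolation at
  $0,c,\dots,ec$ bounds $c^{k}\limsup\|Z^{\xi_{k}}\|_{\sigma_{t}}$ independently
  of $c>0$. So $\xi_{k}\in J'$ for $k\ge1$, and the claim follows.

  \emph{Step 3.} The ideal $J$ is spanned by classes $\xi=[V]-[V']\in J$ with
  vector bundles $V,V'$. For a hypersurface of degree $k$, to contain a given
  variety of positive dimension imposes more than $k$ conditions. Hence, in a
  projective family with fibres of pure positive dimension, a general
  hypersurface whose degree exceeds the dimension of the base contains no
  component of any fibre. Cutting the fibre product of the flag bundles of $V$
  and $V'$ by such hypersurfaces, we find a finite flat cover $q:X'\to X$, with
  $X'$ Cohen-Macaulay, on which $V$ and $V'$ are filtered by line bundles.

  Thus, $q^{\ast}\xi$ is represented by an element $\sum n_{i}(\cL_{i}-1)$ of the
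  augmentation ideal $I$ of the group ring of $\Pic(X')$. If $f$ is finite, Step
  2 applies to each summand. Otherwise, this element is congruent modulo
  $I^{2}$ to $q^{\ast}\det\xi-1$, to which Step 2 applies with $T=X'$. By the
  remark on hypersurfaces, $\Pic(X')$ is generated by bundles $\cO(T)$, where
  $T$ is an effective Cartier divisor which is finite, hence flat, over
  $\PP^{d}$. So $I^{2}$ is spanned by elements $\cM(\cN-1)(1-\cO(-T))$, and Step
  2 applies to these as well. In both cases we obtain
  $\xi\cdot[q_{\ast}\cO]=q_{\ast}q^{\ast}\xi\in J'$. Because $[q_{\ast}\cO]$ is a
  unit, $\xi\in J'$.
\end{proof}

\begin{lemma}\label{lem:move}
  Let $\sigma_{t}$ be an adiabatic family of class $\eta$, and let
  $|\xi|_{\eta}<1$. Suppose $\eta_{s}=\eta\,(1+s\xi)/(1+s\rk\xi)$ is admissible
  for $0\le s\le1$. Then there is an adiabatic family $\sigma'_{t}$ of class
  $\eta_{1}$, and $\sigma'_{t}$ lies in the same component as $\sigma_{t}$ for
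  $\im t\gg0$. If $\rk\xi=0$ and $|\xi|_{\eta}\le1/2$, then
  $\limsup\dist(\sigma_{t},\sigma'_{t})\le|\xi|_{\eta}$.
\end{lemma}

\begin{proof}
  Note that $|\rk\xi|<1$, because skyscraper sheaves are semi-stable. Put
  $Z=Z_{\eta,t}$ and $V=Z^{\xi}$. Lemma \ref{lem:deform} gives the path
  $\sigma_{t}^{sV}$, the estimate for the distance and property (A2). We rescale
  this path continuously, so that its central charge is $Z_{\eta_{s},t}$.

  Let $U=Z^{\cH^{-1}-1}$ and $V'=Z^{\xi\cH^{-1}}$. The norms of $U$ and $V'-V$ are
  $o(1)$ by (A2). For $\im t\gg0$ we have $\sigma_{t}\otimes\cH=\sigma_{t}^{U}$,
  because both are close to $\sigma_{t}$ and have the same central charge.
  Uniqueness of lifts implies $\sigma_{t}^{sV}\otimes\cH=\sigma_{t}^{U+sV'}$. By
  Lemma \ref{lem:deform}, its distance from $\sigma_{t}^{sV}$ is $o(1)$,
  uniformly in $s$. This is (A1).

  In particular, the whole path restricts to each fibre. This restriction and
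  slope stability for $\eta_{s}$ are continuous in $s$, have the same central
  charges and agree for $s=0$. So they agree for all $s$, which is (A3).
\end{proof}

The case $\xi\in J$ shows that the existence of an adiabatic family depends only
on its class modulo $J$. For $\im t\gg0$, two families with congruent classes
lie in the same component, and their distance is $o(1)$.

\begin{corollary}\label{cor:dagger}
  Assume $(\star)$, choose an embedding $X\subset\PP^{N}$ and regard $X$ as a
  subvariety of $\PP^{d}\times\PP^{N}$. Then
  $\sigma_{t,z}|_{X}\in\Stab^{\dagger}(X)$ if $\im t,\im z>R$.
\end{corollary}

\begin{proof}
  A linear projection from $\PP^{N}$ gives a finite flat morphism
  $X\to\PP^{\dim X}$. For this morphism all classes of rank one are congruent.
  By Proposition \ref{prop:large}, $\sigma_{z}|_{X}$ and $\sigma_{t,z}|_{X}$,
  with $t$ fixed, are adiabatic families for it in the variable $z$. So they
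  lie in the same component for $\im z\gg0$. The claim follows by continuity in
  $z$.
\end{proof}

From now on, the fibres of $f$ have dimension one. We construct the
correspondence with $\PP^{d}\times\PP^{1}$.

\begin{lemma}\label{lem:cover}
  Let $D$ be an ample divisor on $X$. There is an embedding $X\subset\PP^{N}$,
  whose hyperplane class $L$ is a multiple of $D$, such that
  $\wt X=X\times_{\PP^{N}}(\PP^{1})^{N}$ is smooth and connected, and such that
  the classes $h_{1},\dots,h_{N}$ have the same degree on every curve in a fibre
  of $\wt X\to\PP^{d}$.
\end{lemma}

\begin{proof}
  Fix $N>2\dim X$, let $\cL=\cO(kD)$ with $k\gg0$, and embed $X$ by general
  sections $s_{0},\dots,s_{N}$ of $\cL$. Then $\wt X$ is smooth by Kleiman's
  transversality theorem \cite{Kleiman}, and connected by the Fulton-Hansen
  theorem, \cite{Laz}, Section 3.3. Let $X'\subset X\times\PP^{1}$ be the zero
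  scheme of the binary form with coefficients $s_{i}$. It is finite and flat of
  degree $N$ over $X$. We claim that the preimage $C'\subset X'$ of every
  integral curve $C$ in a fibre of $f$ is irreducible.

  These curves have bounded degree, so they form a bounded family. Let $\wt C$
  be the normalisation and $e=\deg\cL|_{C}\ge k$. There is a constant $c$,
  independent of $C$ and of $k\gg0$, such that $\wt C$ has genus at most $c$ and
  the image $V$ of $H^{0}(X,\cL)$ in $H^{0}(\wt C,\cL)$ has dimension at least
  $e-c$. If $C'$ is reducible, the binary form factors over $\wt C$. The factors
  have degrees $r$ and $N-r$, where $0<r<N$, and their coefficients are sections
  of line bundles of degrees $e_{1},e_{2}\ge0$ with $e_{1}+e_{2}=e$. Such
  products depend on at most
  $$c+(r+1)(e_{1}+1)+(N-r+1)(e_{2}+1)\le Ne+N+2+c$$
  parameters, whereas $\dim V^{N+1}\ge(N+1)(e-c)$. For large $k$, the tuples
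  $(s_{i})$ which are bad for a given fibre therefore have codimension greater
  than $d$. Being bad means that $X'_{p}$ has more components than $X_{p}$,
  which is a constructible condition on the tuple and on $p\in\PP^{d}$. So a
  general tuple is good for all fibres.

  On the divisor $C'\subset C\times\PP^{1}$, the bundle $\cO_{\PP^{1}}(1)$ has
  degree $e$ and $\cL$ has degree $Ne$. As $C'$ is irreducible, the ratio is the
  same on its reduction. Each of the $N$ projections $\wt X\to X\times\PP^{1}$ is
  finite and lands in $X'$. Hence, $Nh_{j}$ and $L$ have the same degree on all
  curves in fibres.
\end{proof}

We keep the notation of this lemma. Let $q:\wt X\to X$ be the projection, and
let $g:\wt X\to S=\PP^{d}\times\PP^{1}$ be given by $f\circ q$ and the first
factor $\PP^{1}$. By the lemma, $g$ contracts no curve. So it is finite and
flat. For a large real number $y$ we put
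$$z=iy,\qquad w=N(z+1)-1,$$
and consider $\sigma_{t}=\sigma_{t,z}|_{X}$ on $X\subset\PP^{d}\times\PP^{N}$ and
$\theta_{t}=\sigma_{t,w}$ on $S$. All estimates $O(\,\cdot\,)$ below hold for
$y$ large and $\im t$ sufficiently large in terms of $y$. The implied constants
depend neither on $y$ nor on $t$.

\begin{proposition}\label{prop:amplitude}
  The functor $\Psi=g_{\ast}q^{\ast}:\Db(X)\to\Db(S)$ has amplitude $O(y^{-1})$
  with respect to $\sigma_{t}$ and $\theta_{t}$.
\end{proposition}

\begin{proof}
  Let $\wt\sigma_{t}$ be the restriction of $\sigma_{t,z,\dots,z}$ to
  $\wt X\subset\PP^{d}\times(\PP^{1})^{N}$. By Proposition \ref{prop:products}
  (iv) and flat base change, $q^{\ast}$ preserves semi-stability and phases. So
  we have to estimate the amplitude of $g_{\ast}$. By Proposition
  \ref{prop:large} and Lemma \ref{lem:cover}, $\wt\sigma_{t}$ is an adiabatic
  family whose class is congruent to $1-(w+1)h_{1}$. The composition of
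  $g_{\ast}$ with the central charge of $\theta_{t}$ is given by a congruent
  class. Hence, by (A2),
  \begin{equation}\label{eq:charges}
    Z_{\theta_{t}}(g_{\ast}A)=(1+o(1))\,Z_{\wt\sigma_{t}}(A),
  \end{equation}
  uniformly for $\wt\sigma_{t}$-semi-stable $A$.

  We show first that the amplitude is at most $1/10$. Fix $c\in\HH$ with $\im c$
  greater than the constant $R$ for $\wt X$, and put $w'=w-(N-1)(c+1)$. Let
  $\wt\sigma'_{t}=\sigma_{t,w',c,\dots,c}|_{\wt X}$ and
  $\theta'_{t}=\sigma_{t,w'}$. The classes of $\wt\sigma_{t}$ and
  $\wt\sigma'_{t}$ are congruent, so their distance is $o(1)$. By Proposition
  \ref{prop:products} (iii) and Lemma \ref{lem:deform} (i), we have
  $\dist(\theta_{t},\theta'_{t})=O(y^{-1})$.

  Let $\cN=\cH_{2}\otimes\dots\otimes\cH_{N}$. If $G$ is
  $\theta'_{t}$-semi-stable of phase $\psi$, then $G\boxtimes\cN^{k}$ and
  $G\boxtimes\cN^{-k-2}[N-1]$ are $\sigma_{t,w',c,\dots,c}$-semi-stable, of
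  phases
  $$\psi+\frac{N-1}{\pi}\arg(k-c)\quad\text{and}\quad
  \psi+\frac{N-1}{\pi}\bigl(\pi+\arg(-k-2-c)\bigr).$$
  We fix $k$, independent of $y$, so large that both differ from $\psi$ by less
  than $1/20$. For $E\in\Db(\wt X)$, regarded as an object on
  $S\times(\PP^{1})^{N-1}$, adjunction and Grothendieck duality give
  \begin{align*}
    \Hom(G,g_{\ast}E)&\cong\Hom(G\boxtimes\cN^{k},E\otimes\cN^{k}),\\
    \Hom(g_{\ast}E,G)&\cong\Hom(E\otimes\cN^{-k},G\boxtimes\cN^{-k-2}[N-1]).
  \end{align*}
  So, with respect to $\wt\sigma'_{t}$ and $\theta'_{t}$,
  $$\phi^{-}(E\otimes\cN^{-k})-\tfrac{1}{20}\le\phi^{-}(g_{\ast}E)\le
  \phi^{+}(g_{\ast}E)\le\phi^{+}(E\otimes\cN^{k})+\tfrac{1}{20}.$$
  With respect to $\wt\sigma_{t}$, the bundle $\cN^{k}$ has amplitude
  $O(y^{-1})$. Combining these estimates, we find that $g_{\ast}$ has amplitude
  at most $1/10$ for $\wt\sigma_{t}$ and $\theta_{t}$.

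  This bound improves itself. By Remark \ref{rem:dagger}, the vector bundle
  $V=g_{\ast}\cO$ and its dual have amplitude at most $\varepsilon=O(y^{-1})$.
  Let $E$ be $\wt\sigma_{t}$-semi-stable of phase $\phi$, and let $G$ be the
  first HN factor of $g_{\ast}E$, of phase $\psi$. Consider the triangle
  $A'\to g^{\ast}G\to A$, in which $A$ is the last HN factor, of phase $\alpha$.
  As $\Hom(g^{\ast}G,E)\ne0$, we have $\alpha\le\phi$. In the triangle
  $$G\otimes V\longrightarrow g_{\ast}A\longrightarrow g_{\ast}A'[1],$$
  the phases of the middle term are within $1/10$ of $\alpha$, and those of the
  last term exceed $\alpha+9/10$. Hence,
  $\phi^{-}(g_{\ast}A)\ge\phi^{-}(G\otimes V)\ge\psi-\varepsilon$. But the
  central charge of $g_{\ast}A$ has phase $\alpha+o(1)$ by (\ref{eq:charges}).
  Therefore, $\psi\le\phi+\varepsilon+o(1)$.

  Dually, let $G$ be the last HN factor of $g_{\ast}E$, of phase $\psi$, and let
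  $A$ be the first HN factor of $g^{!}G$. Its phase $\alpha$ is at least $\phi$.
  Using $g_{\ast}g^{!}G\cong G\otimes V^{\vee}$, the same argument gives
  $\phi^{+}(g_{\ast}A)\le\psi+\varepsilon$, whence
  $\psi\ge\phi-\varepsilon-o(1)$.
\end{proof}

\begin{theorem}\label{thm:adiabatic}
  Assume $(\star)$, with fibres of dimension one. Let $D$ be an $f$-ample
  rational divisor class, $\beta$ a real divisor class and $\tau\in\HH$. For
  every $\eta\equiv1-\beta-\tau D$ there is an adiabatic family
  $\sigma^{X}_{\eta,t}$ of class $\eta$. It lies in $\Stab^{\dagger}(X)$ for
  $\im t\gg0$.
\end{theorem}

\begin{proof}
  We can add a multiple of $c_{1}(\cH)$ to $D$, and multiply $D$ and $\tau$ by
  reciprocal positive numbers. So we may assume that $D=L$ is as in Lemma
  \ref{lem:cover}. The family $\sigma_{t}$ lies in $\Stab^{\dagger}(X)$ by
  Corollary \ref{cor:dagger}. Its class is $\eta_{0}\equiv1-\beta_{0}-zL$, where
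  $\beta_{0}=(N+1)L/2$.

  \emph{Step 1: the class $\beta$.} Let $\cM$ be a line bundle. We apply
  (\ref{eq:summand}) to resolutions of $\cM$ and $\cM^{-1}$ by sums of powers of
  $\cL$. This shows that $\cM$ has amplitude at most $C/y$ for some $C>0$. Put
  $k=\lfloor y/4C\rfloor$. For semi-stable $E$, the two numbers
  $$\frac{Z(E\otimes\cM^{\pm k})}{Z(E)}
  =1\pm k\,\frac{Z^{c_{1}(\cM)}(E)}{Z(E)}+o(1)$$
  lie in the sector $|\arg|\le\pi/4$. Here, the error is uniform in $E$ by (A2).
  It follows that $|c_{1}(\cM)|_{\eta_{0}}\le1/k$. By linearity,
  $|\beta_{0}-\beta|_{\eta_{0}}=O(y^{-1})$. Lemma \ref{lem:move} gives an
  adiabatic family $\rho_{t}$ of class $\eta_{1}\equiv1-\beta-zL$ with
  $\dist(\sigma_{t},\rho_{t})=O(y^{-1})$.

  \emph{Step 2: the inequality.} For $u\in\CC$, let $Z^{S}_{u}$ be the linear
  form $Z_{t,N(u+1)-1}$ on $K(S)$, given by the formula of Proposition
  \ref{prop:products}. Thus, $Z^{S}_{z}$ is the central charge of $\theta_{t}$,
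  and $\|Z^{S}_{\bar z}\|_{\theta_{t}}\le1$. Regard $E\in\Db(X)$ as an object on
  $\PP^{d}\times\PP^{N}$, write $H=c_{1}(\cH)$, and let
  $\nu:\PP^{d}\times(\PP^{1})^{N}\to\PP^{d}\times\PP^{N}$ be the quotient map.
  Grothendieck-Riemann-Roch and the symmetry between the $h_{j}$ give
  \begin{align*}
    Z^{S}_{u}(\Psi E)
    &=-\int e^{-tH}\bigl(1-N(u+1)h_{1}\bigr)\,e^{\sum h_{j}}\,\nu^{\ast}\ch(E)\\
    &=-N!\int_{\PP^{d}\times\PP^{N}}e^{-tH}\bigl(1-(u+1)L\bigr)\,e^{L}\ch(E).
  \end{align*}
  Choose line bundles $\cM_{i}$ and real numbers $\lambda_{i}>0$ with
  $\sum\lambda_{i}=1$ and $\sum\lambda_{i}c_{1}(\cM_{i})=\beta_{0}-\beta$. We
  obtain
  $$\frac{1}{N!}\sum_{i}\lambda_{i}\,Z^{S}_{u}\bigl(\Psi(E\otimes\cM_{i})\bigr)
  =Z_{\zeta_{u},t}(E)\quad\text{with}\quad\zeta_{u}\equiv1-\beta-uL.$$
  Let $E$ be $\rho_{t}$-semi-stable of phase $\phi$. By Step 1 and Proposition
  \ref{prop:amplitude}, all phases of all $\Psi(E\otimes\cM_{i})$ are
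  $\phi+O(y^{-1})$. Because $\cos(O(y^{-1}))=1-O(y^{-2})$, this implies
  $$|Z_{\zeta_{\bar z},t}(E)|\le\frac{1}{N!}\sum_{i}\lambda_{i}\,
  m_{\theta_{t}}\bigl(\Psi(E\otimes\cM_{i})\bigr)
  \le\bigl(1+O(y^{-2})\bigr)\,|Z_{\zeta_{z},t}(E)|.$$
  As $\zeta_{z}\equiv\eta_{1}$, we have proved the asymptotic Bogomolov
  inequality
  \begin{equation}\label{eq:bogomolov}
    |\zeta_{\bar z}/\eta_{1}|_{\eta_{1}}\le1+O(y^{-2}).
  \end{equation}

  \emph{Step 3: the parameter $\tau$.} Put $\mu=(z-\tau)/(\tau-\bar z)$. Then
  $$|\mu|^{2}=1-\frac{4y\im\tau}{|\tau+iy|^{2}}
  =1-\frac{4\im\tau}{y}+O(y^{-2}).$$
  By (\ref{eq:bogomolov}), we can fix $y$ so large that
  $\xi=\mu\,\zeta_{\bar z}/\eta_{1}$ satisfies $|\xi|_{\eta_{1}}<1$. For
  $0\le s\le1$ we have
  $$\eta_{1}\,\frac{1+s\xi}{1+s\mu}\equiv1-\beta-\tau_{s}L,\qquad
  \tau_{s}=iy\,\frac{1-s\mu}{1+s\mu}\in\HH,$$
  and $\tau_{1}=\tau$. Lemma \ref{lem:move} gives an adiabatic family whose class
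  is congruent to $\eta$, and then one of class $\eta$. None of these
  deformations leaves the component of $\sigma_{t}$.
\end{proof}

\section{Fourier-Mukai transforms and the distinguished component}\label{sec:FM}

In this section we compare the families of Theorem \ref{thm:adiabatic} under a
relative Fourier-Mukai transform. Let $X$ and $Y$ be smooth projective
varieties, with surjective morphisms to a projective variety $B$ of dimension
$d\ge1$, all of whose fibres have dimension one. We choose a finite morphism
$B\to\PP^{d}$. The composite morphisms from $X$ and $Y$ to $\PP^{d}$ are
equidimensional, hence flat. So both satisfy $(\star)$.

Let $D$ be a relatively ample divisor and $\beta$ a rational divisor class on
$X$. A pure one-dimensional sheaf $G$ on a fibre is \emph{$(D,\beta)$-stable} if
it is stable for the slope $(\chi(G)-\beta\cdot[G])/(D\cdot[G])$. For $\beta=0$
this is Simpson stability. Let $\cU$ be a coherent sheaf on $Y\times_{B}X$, flat
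over $Y$, such that $\cU_{y}$ is $(D,\beta)$-stable for all $y\in Y$. We denote
by $\Phi:\Db(Y)\to\Db(X)$ the integral transform with kernel $\cU$. The numbers
$$a=\chi(\cU_{y})-\beta\cdot[\cU_{y}]\quad\text{and}\quad b=D\cdot[\cU_{y}]>0$$
do not depend on $y$.

Define $\Phi^{T}:K(X)_{\CC}\to K(Y)_{\CC}$ by
$\chi(\Phi(E)\cdot\xi)=\chi(E\cdot\Phi^{T}\xi)$. This map is defined over
$\mathbb{Q}$, commutes with multiplication by $\cH$, and sends $J$ to $J$. The
ranks of $\Phi^{T}(1-\beta)$ and $\Phi^{T}D$ are $a$ and $b$. We introduce the
rational divisor classes
$$D'=c_{1}\bigl(\Phi^{T}(aD-b(1-\beta))\bigr)\quad\text{and}\quad
\beta'=-c_{1}(\Phi^{T}D)/b$$
on $Y$. If $\eta\equiv1-\beta-\tau D$ with $\tau\in\HH$, we have
$b\,\Phi^{T}\eta\equiv(a-b\tau)\Phi^{T}D-D'$. Hence,
\begin{equation}\label{eq:moebius}
  \eta':=\frac{\Phi^{T}\eta}{a-b\tau}\equiv1-\beta'-\tau'D',\qquad
  \text{where}\quad\tau'=\frac{1}{b(a-b\tau)}\in\HH.
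\end{equation}

\begin{theorem}\label{thm:FM}
  Suppose $\Phi$ is an equivalence. Then $D'$ is relatively ample. For every
  $\eta\equiv1-\beta-\tau D$ with $\tau\in\HH$, and for $\im t\gg0$, the
  stability conditions $\Phi(\sigma^{Y}_{\eta',t})$ and $\sigma^{X}_{\eta,t}$
  agree up to rescaling. In particular,
  $$\Phi\bigl(\Stab^{\dagger}(Y)\bigr)=\Stab^{\dagger}(X).$$
\end{theorem}

\begin{proof}
  Let $\im t\gg0$. By (A3), the sheaves $\cU_{y}=\Phi(\cO_{y})$ are semi-stable
  for $\sigma^{X}_{\eta,t}$. They have central charge $b\tau-a$ and a common
  phase $\psi\in(0,1)$. We rescale $\Phi^{-1}(\sigma^{X}_{\eta,t})$ to a
  stability condition $\rho$ on $Y$ for which skyscraper sheaves have phase one
  and charge $-1$. Its central charge is $Z_{\eta',t}$. Because $\Phi$ commutes
  with the tensor product by $\cH$, this bundle has amplitude at most one for
  $\rho$. So $\rho$ restricts to every fibre $j:Y_{p}\to Y$.

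  We claim that every $\cO_{y}$ is stable for $\rho|_{Y_{p}}$. Otherwise, there
  is a triangle $A_{1}\to\cO_{y}\to A_{2}$ in $\Db(Y_{p})$ with $A_{1},A_{2}$
  non-zero and semi-stable of phase one. Regard $\cU$ as a sheaf on
  $Y\times_{\PP^{d}}X$. Flat base change and the projection formula show, as in
  \cite{BK1}, Lemma 2.9, that each $\Phi(j_{\ast}A_{i})$ is the direct image of
  an object of $\Db(X_{p})$. This object is semi-stable of phase $\psi$. By (A3)
  it is a sheaf, and its slope is that of $\cU_{y}$. The resulting exact
  sequence
  $$0\to\Phi(j_{\ast}A_{1})\to\cU_{y}\to\Phi(j_{\ast}A_{2})\to0$$
  contradicts the stability of $\cU_{y}$.

  By Lemma \ref{lem:points}, the heart of $\rho|_{Y_{p}}$ is $\Coh(Y_{p})$. In
  view of (\ref{eq:moebius}), this implies $D'\cdot C\ge0$ for every integral
  curve $C\subset Y_{p}$. If equality held, a line bundle of very negative degree
  on $C$ would have positive real central charge, which is impossible in the
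  heart. So $D'$ is relatively ample, and $\rho$ restricts to slope stability on
  every fibre.

  Now, Theorem \ref{thm:adiabatic} provides
  $\sigma^{Y}_{\eta',t}\in\Stab^{\dagger}(Y)$, and Proposition \ref{prop:unique}
  gives $\rho=\sigma^{Y}_{\eta',t}$ for $\im t\gg0$. The last statement follows,
  because rescaling preserves connected components.
\end{proof}

\section{Applications}\label{sec:appl}

For integral fibres, we can dispense with all assumptions on the kernel. The
reason is the following result of Bridgeland \cite{Br07}, Theorem 9.1, in the
smooth case, and of Burban and Kreu\ss{}ler \cite{BK2}, Section 5, in the
singular case. On an integral projective curve of arithmetic genus one, every
locally finite stability condition, whose central charge depends only on rank
and degree, lies in the $\wt{\mathrm{GL}}{}^{+}_{2}(\mathbb{R})$-orbit of slope
stability. In particular, its skyscraper sheaves are stable of a common phase
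$\psi$, the heart $\cP((\psi-1,\psi])$ is the category of coherent sheaves, and
the structure sheaf has phase less than $\psi$.

\begin{theorem}\label{thm:integral}
  Let $X\to B$ and $Y\to B$ be as in Section \ref{sec:FM}, and suppose $Y\to B$
  is flat with integral fibres of arithmetic genus one. Let
  $\Phi:\Db(Y)\to\Db(X)$ be any $\CC$-linear exact equivalence which commutes
  with the tensor product by the pull-back of an ample line bundle $\cB$ on
  $B$. Then $\Phi(\Stab^{\dagger}(Y))=\Stab^{\dagger}(X)$.
\end{theorem}

\begin{proof}
  By flatness, $B$ is smooth. We replace $\cB$ by a high power and define
  $B\to\PP^{d}$ by sections of $\cB$. Let $\eta=1-iD$ with $D$ ample on $X$, and
  put $\rho=\Phi^{-1}(\sigma^{X}_{\eta,t})$ with $\im t\gg0$. As before, its
  central charge is $Z_{\Phi^{T}\eta,t}$ and $\cH$ has amplitude at most one. So
  $\rho$ restricts to every complete intersection of divisors in $|\cH|$.

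  Let $b_{0},b_{1}\in B$. By Bertini's theorem, they lie on a smooth connected
  curve $B'$ which is a complete intersection of members of $|\cB|$. Moreover,
  each $b_{i}$ lies on a reduced divisor which is cut out on $B'$ by a further
  member. Hence, $\rho$ restricts to the irreducible surface $T=Y\times_{B}B'$
  and to the fibres $Y_{b_{i}}$. By the result quoted above, the skyscraper
  sheaves on $Y_{b_{i}}$ are semi-stable of a common phase $\psi_{i}$. They all
  have the same numerical class, so $\psi_{0}-\psi_{1}$ is an even integer.

  We show $\psi_{0}=\psi_{1}$. Some HN factor $E$ of $\cO_{T}$, of phase $\phi$
  say, has a cohomology sheaf $H^{k}(E)$ with support $T$. By Lemma
  \ref{lem:bayer} and the bound on the amplitude, the phases of
  $E\otimes\cH^{-1}[1]$ lie in $[\phi,\phi+1]$. Hence, so do the phases of the
  derived restriction of $E$ to $Y_{b_{i}}$. This restriction has non-zero
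  cohomology in degree $k$, so one of its phases lies in
  $(\psi_{i}-k-1,\psi_{i}-k]$. Thus, $\psi_{i}-k\in[\phi,\phi+2)$ for $i=0,1$,
  and the claim follows.

  We rescale $\rho$ so that all skyscraper sheaves have phase one and charge
  $-1$. The central charge becomes $Z_{\eta',t}$, where
  $\eta'=\Phi^{T}\eta/\rk(\Phi^{T}\eta)$, and its imaginary part is positive on
  $\cO_{Y_{b}}$. The fibres $Y_{b}$ are integral and numerically equivalent.
  Hence, $\eta'\equiv1-\tau'D'$ with an ample divisor $D'$ and $\tau'\in\HH$. By
  Lemma \ref{lem:points}, $\rho$ restricts to slope stability on every fibre of
  $Y\to\PP^{d}$. Theorem \ref{thm:adiabatic} and Proposition \ref{prop:unique}
  give $\rho=\sigma^{Y}_{\eta',t}\in\Stab^{\dagger}(Y)$ for $\im t\gg0$.
\end{proof}

\begin{corollary}\label{cor:all}
  Let $X$ be a smooth projective variety and $f:X\to B$ a flat morphism onto a
  projective variety of positive dimension, with integral fibres of arithmetic
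  genus one. Suppose $\omega_{X}^{k}\cong f^{\ast}\cB$ for an ample line bundle
  $\cB$ and an integer $k\ne0$. Then every $\CC$-linear exact auto-equivalence
  of $\Db(X)$ preserves $\Stab^{\dagger}(X)$.
\end{corollary}

\begin{proof}
  Every such auto-equivalence commutes with the Serre functor, hence with the
  tensor product by $f^{\ast}\cB$.
\end{proof}

We finish with two situations to which Theorem \ref{thm:FM} applies.

\begin{example}
  Let $X\to B$ be a Weierstra\ss{} fibration with section $\Sigma$, where $X$ is
  smooth and projective of any dimension. By \cite{BK1}, Theorem 2.12, the sheaf
  $\cU=\mathcal{I}_{\Delta}\otimes(\cO(\Sigma)\boxtimes\cO(\Sigma))$ on
  $X\times_{B}X$ is the kernel of an auto-equivalence $\Phi$. The sheaves
  $\cU_{y}$ are torsion free of rank one on integral curves, hence stable. With
  $D=\Sigma$ and $\beta=0$ we have $a=0$ and $b=1$. Restriction to a smooth
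  fibre shows $D'\equiv\Sigma$ and $\beta'\equiv0$.

  Thus, up to rescaling, $\Phi$ permutes the adiabatic families of class
  $\eta\equiv1-\tau\Sigma$ and acts on the parameter by $\tau\mapsto-1/\tau$. By
  Proposition \ref{prop:unique}, the tensor product with $\cO(\Sigma)$ permutes
  them as well and acts by $\tau\mapsto\tau+1$. So the modular action of
  $\mathrm{SL}_{2}(\mathbb{Z})$ on the complexified volume of the fibre is
  realised inside $\Stab^{\dagger}(X)$. This includes all smooth Calabi-Yau
  Weierstra\ss{} models.
\end{example}

\begin{example}
  Let $X\to B$ be a flat genus one fibration between smooth projective
  varieties, with $\dim X\le3$ and $K_{X}$ of degree zero on all curves in
  fibres. Let $Y$ be a fine component of the relative moduli space of stable
  one-dimensional sheaves, with $\dim Y=\dim X$. By \cite{Br98} and \cite{BM},
  Theorem 1.2, $Y$ is smooth and flat over $B$, and a universal sheaf defines an
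  equivalence. By Theorem \ref{thm:FM}, the large volume limits of $X$ and $Y$
  lie in one component of the stability manifold. Formula (\ref{eq:moebius})
  locates them: the fibres of $X$ become large as $\tau\to i\infty$, and those
  of $Y$ as $\tau$ approaches the rational point $a/b$ vertically.
\end{example}

\end{document}
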